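\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{thmn}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\quad}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}

\title[An involution fixing a single circle]{Finite groups acting on
$3$--manifolds with an involution fixing a single circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group act on a closed $3$--manifold, preserving the orientation,
and suppose that the fixed point set of one of its involutions is a single
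circle. Mecchia described such groups up to solvable sections, using a rank
bound of Reni and Zimmermann and the Schreier property of finite simple groups.
We give a short proof of his theorem which includes the rank bound and uses no
classification of simple groups. It also shows that the exceptional case of the
theorem contains only solvable groups. We then give a short derivation, from
the Gorenstein--Harada Theorem, of his list of groups for the case where the
involution lies in the semisimple part.
\end{abstract}

\maketitle

\section{Introduction}

Every finite group acts on some closed $3$--manifold, even freely on a rational
homology sphere \cite{CL}. To restrict the group one needs a hypothesis on the
manifold or on the action. On integer and $\Z_2$--homology $3$--spheres the
$2$--subgroups are controlled by Smith theory \cite{DH}, and the candidates for
nonsolvable groups are listed in \cite{Z,MZ}.

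Here the hypothesis is on the action. Throughout the paper, $G$ is a finite
group of orientation-preserving diffeomorphisms of a closed connected
orientable $3$--manifold, and \emph{$h\in G$ is an involution whose fixed point
set $K$ is nonempty and connected}. The standard examples of $h$ are the
covering involution of the $2$--fold branched covering of a knot, and a lift of
a strong inversion to a cyclic branched covering. The hypothesis immediately
restricts the centralizer of $h$, and the problem is to pass from there to the
whole group.

The \emph{sectional $2$--rank} $r(H)$ of a finite group $H$ is the least $d$
such that all $2$--subgroups of $H$ can be generated by $d$ elements. The first
global result is due to Reni and Zimmermann \cite[Lemma 2.2]{RZ}.

\setcounter{thm}{-1}
\begin{thm}\label{thm0}
The group $G$ has sectional $2$--rank at most four.
\end{thm}

Write $\OO(G)$ for the largest normal subgroup of odd order, and put
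$\bar G=G/\OO(G)$. Let $E$ be the largest semisimple normal subgroup of
$\bar G$. It is a central product of quasisimple groups, its
\emph{components}. Our main purpose is to prove the following form of
Mecchia's structure theorem \cite[Theorem 1]{M1}.

\begin{thm}\label{thm1}
\leavevmode
\begin{enumerate}
\item If $E\neq1$, then $\bar G/E$ is solvable and $E$ has at most two
components. The group $E/Z(E)$ is simple of sectional $2$--rank at most four,
or is a direct product of two simple groups of sectional $2$--rank at most two.
\item If $E=1$, then $G$ is solvable.
\end{enumerate}
\end{thm}

In \cite{M1} the conclusion of (2) is weaker: $G/N$ embeds in $\GL(4,2)$ for
some solvable normal subgroup $N$. We can take $N=G$. As a consequence, the
third alternative in the theorem on knots with a common cyclic branched
covering \cite[Theorem 3]{M1} can be dropped, since solvable isometry groups
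are settled in Step 4 of its proof.

The proof in \cite{M1} quotes Theorem~\ref{thm0}. It treats the centralizer of
$E$, the outer automorphisms of $E$ and the case $E=1$ separately. For the
outer automorphisms it uses the Schreier property, which is known only through
the classification of finite simple groups. We replace the three arguments by
one statement: a subgroup containing $h$ induces a solvable group on each of
its normal $2$--subgroups. The geometric input is a parity count of fixed
circles (Proposition~\ref{parity}), and the same count leads to an elementary
proof of Theorem~\ref{thm0}. Besides textbook group theory, we use only the
solvability of groups of odd order \cite{FT} and the following consequence of
the $Z^*$--theorem.

\begin{thmn}[Glauberman {\cite[Theorem 1]{Gl}}]
Let $F$ be a finite group with $\OO(F)=1$ and let $Q$ be a Sylow $2$--subgroup
of $F$. The automorphisms of $F$ which fix $Q$ elementwise form a group with a
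normal $2$--complement.
\end{thmn}

We also shorten the proof of Mecchia's second theorem \cite[Theorem 2]{M1}. We
write $\bar h$ for the image of $h$ in $\bar G$.

\begin{thm}\label{thm2}
If $\bar h\in E$, then $\bar G$ has a normal subgroup $D$ isomorphic to
\[
\PSL(2,q),\qquad \PSL(2,q)\times\Z_2\qquad\text{or}\qquad
\SL(2,q)\times_{\Z_2}\SL(2,q'),
\]
with $q,q'\geq5$ odd prime powers, and $\bar G/D$ has an abelian subgroup of
rank at most four and index at most two.
\end{thm}

For this theorem we still use the Gorenstein--Harada classification, as
\cite{M1} does. The saving comes from testing involution centralizers for a
normal $2$--complement. This test passes directly to $E/Z(E)$, so the
preliminary study of the center and of the Sylow $2$--subgroups of $E$ is not
needed.

Several ingredients come from earlier work. Proposition~\ref{axial} is standard
(see \cite[Proposition 1]{M1}). Mecchia \cite{M2} uses an odd number of fixed
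circles to find an invariant one, in the setting of hyperelliptic involutions.
Combining the Frattini argument with Glauberman's theorem is Glauberman's own
approach to the Schreier property. In Section~\ref{sec2}, the outline, the
argument with seven involutions, the exclusion of $\A_7$ and the final step
follow \cite{M1}. We have not seen the original proof of Theorem~\ref{thm0}.
Its analogue for hyperelliptic involutions with two fixed circles \cite{FM}
rests on theorems of MacWilliams and Harada, which we do not need. The
$2$--groups met in Step 3 of Section~\ref{sec0} belong to a class studied in
much more detail by Janko \cite{J}.

\section{Preliminary results}

We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. A \emph{four-group} is a group
isomorphic to $\Z_2^2$, and $D_8$ is the dihedral group of order eight. For $N$
normal in $H$ we have $r(H)\le r(N)+r(H/N)$. We recall two facts about a finite
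$2$--group $P$ \cite[Theorems 5.4.5 and 5.4.10]{Go}.
\begin{itemize}
\item If $P$ is nonabelian and $|P:P'|=4$, then $P$ is dihedral, semidihedral
or generalized quaternion, so its center has order two (Taussky).
\item If $P$ has no normal four-group, then $P$ is cyclic or of one of these
three types, so $r(P)\le2$.
\end{itemize}

Fix a $G$--invariant Riemannian metric. The fixed point set of a nontrivial
element is a finite disjoint union of circles. If $J$ is such a circle, an
element leaving $J$ invariant is a \emph{$J$--rotation} or a
\emph{$J$--reflection} according as it preserves or reverses the orientation of
$J$. We call a subgroup of $G$ \emph{axial} if it leaves some such circle
invariant. For example, $C_G(h)$ is axial.

\begin{prop}\label{axial}
Let $H\le G$ leave $J$ invariant. The $J$--rotations in $H$ form an abelian
group $A$ of rank at most two, and each $J$--reflection in $H$ is an involution
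which inverts $A$. Consequently:
\begin{enumerate}
\item[(a)] any two elements of $H$ of order greater than two commute, and $H$
has a normal $2$--complement;
\item[(b)] the involutions of $A$ are central in $H$, and $r(H)\le3$;
\item[(c)] a subgroup of $H$ isomorphic to $\Z_2^3$ meets $A$ in a four-group
and is its own centralizer in $H$.
\end{enumerate}
\end{prop}

\begin{proof}
An element fixing $J$ pointwise is determined by the angle through which it
turns the normal planes. So these elements form a cyclic group. It is central
in $A$, because $A$ preserves the orientation of the normal bundle. The
quotient acts faithfully on $J$ by rotations and is cyclic. Hence $A$ is
abelian of rank at most two.

A $J$--reflection $t$ fixes two points of $J$. Its differential at either point
is an element of $\mathrm{SO}(3)$ with eigenvalue $-1$, so $t^2=1$. Since
$(ta)^2=1$ as well, $t$ inverts each $a\in A$. Now (a) and (b) follow. For (c),
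the subgroup contains a $J$--reflection, and the centralizer in $H$ of a
$J$--reflection is elementary abelian of order at most eight.
\end{proof}

Call an involution \emph{odd} if its fixed point set has an odd number of
components. A $2$--group centralizing an odd involution leaves one of these
components invariant, so it is axial. The next proposition produces odd
involutions other than $h$.

\begin{prop}\label{parity}
Let $P\le G$ be a $2$--group containing $h$, and let $t\in Z(P)$ be a
$K$--reflection. If $h$ is conjugate to $ht$ in $P$, then $t$ is odd.
\end{prop}

\begin{proof}
The involution $h$ acts on $\Fix(t)$ with exactly two fixed points, namely
those of $K\cap\Fix(t)$. So it reflects exactly one component $J$. Let
$h^g=ht$ with $g\in P$. Since $ht$ acts on $\Fix(t)$ in the same way as $h$,
the element $g$ leaves $J$ invariant. If $\gen{g,h}$ left a second component
invariant, $h$ would be a rotation of that component, and would commute with
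$g$ by Proposition~\ref{axial}(b). Thus the $2$--group $\gen{g,h}$ leaves
exactly one component invariant, and the number of components is odd.
\end{proof}

\begin{prop}\label{key}
Let $P\le G$ be a $2$--group containing $h$, and let $U\le Z(P)$ be a
four-group. Then one of the following holds:
\begin{enumerate}
\item[(i)] $U$ contains an odd involution, and so $P$ is axial;
\item[(ii)] $C_P(h)=U\times\gen h$, and $P'$ is cyclic, has index eight and is
inverted by $h$.
\end{enumerate}
\end{prop}

\begin{proof}
If $h\in U$ we have (i). Otherwise, by Proposition~\ref{axial}(c),
$C_P(h)=U\times\gen h$ and $U$ contains a $K$--reflection $t$. The conjugacy
class $h^P$ has $|P|/8$ elements and lies in $hP'$, so $|P:P'|\le8$. Since
$|P|\ge8$ and $U$ is central, Taussky's theorem forces equality. Hence
$h^P=hP'$.

All elements of $hP'$ are therefore involutions. So $h$ inverts $P'$, the group
$P'$ is abelian, and its involutions lie in $C_P(h)=U\cup hU$. None lies in
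$hU$, since $h^P$ does not meet $U$. If $P'$ is cyclic we have (ii). If not,
$U\le P'$. Then $ht\in h^P$, and $t$ is odd by Proposition~\ref{parity}.
\end{proof}

\begin{prop}\label{eight}
Let $S\le G$ be a $2$--group containing $h$, and let $W\cong\Z_2^3$ be normal
in $S$. Then $C_S(W)=W$.
\end{prop}

\begin{proof}
Put $B=C_S(W)$ and $P=B\gen h$. By Proposition~\ref{axial}(c) we may assume
that $P$ is not axial. Then $h\notin B$, for otherwise the same proposition
gives $h\in W$ and $P\le C_G(h)$. So $U=C_W(h)$ is a four-group, central in
$P$, and Proposition~\ref{key}(ii) holds. For $w\in W\setminus U$, the
commutator $z=[w,h]$ is the involution of $P'$. If $y\in P'\le B$ had order
four, then $yw$ would have order four and $(yw)^h=y^{-1}wz=yw$. But $C_P(h)$ is
elementary abelian. Hence $|P'|=2$, $|P|=16$ and $B=W$.
\end{proof}

\section{Proof of Theorem~\ref{thm0}}\label{sec0}

Let $S$ be a Sylow $2$--subgroup of $G$ containing $h$. We may assume that $S$
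has a normal four-group $U$. The subgroup $P=C_S(U)$ has index at most two.

\step{Step 1} If $h\in P$, then $r(S)\le4$.

It suffices to show that $r(P)\le3$. This holds if $P$ is axial. Otherwise $P'$
is cyclic of index eight by Proposition~\ref{key}, and $P$ has three
generators. A proper subgroup of $P$ has image of order at most four in $P/P'$,
so it has three generators too.

\medskip
Assume now that $h\notin P$. If $P=U$, then $|S|=8$ and we are done. Otherwise
choose a normal subgroup $W$ of $S$, of order eight, with $U<W\le P$. It is
isomorphic to $\Z_2^3$ or to $\Z_4\times\Z_2$. Put $B=C_S(W)$. In both cases a
Sylow $2$--subgroup of $\Aut(W)$ is $D_8$, so $r(S/B)\le2$.

\step{Step 2} If $W\cong\Z_2^3$, then $r(S)\le4$.

By Proposition~\ref{eight}, $B=W$. A subgroup $Y$ of $S$ not containing $W$ is
generated by two elements together with $Y\cap W$, hence by four elements. The
same is true if $Y$ properly contains $W$, because the Frattini subgroup of $Y$
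then contains the nontrivial subgroup $[W,Y]$ of $W$.

\step{Step 3} If $W\cong\Z_4\times\Z_2$, then $r(B)\le2$, and so $r(S)\le4$.

Let $z$ be the nontrivial square in $W$ and let $u\in U\setminus\gen z$, so
that $u^h=uz$. If $x\in W$ has order four, then $[x,h]$ lies in $U$ and is
inverted by $h$, so it lies in $\gen z$. Thus $h$ fixes one of $x$ and $xu$,
say $b$, and inverts the other, say $y$. Both have order four and are central
in $B$. The group $C_B(h)$ commutes with $b$, so it consists of
$K$--rotations. It does not contain $h$, so it is cyclic.

We claim that the set $I$ of elements of $B$ inverted by $h$ is a cyclic group.
Suppose that $x_1,x_2\in I$ have the same square, and put
$c=x_1^{-1}x_2=x_1x_2^{-1}$. Then $c^h=c$ and $c^{x_1}=c^{-1}$. So $\gen c$ is
a subgroup of the cyclic group $C_B(h)$ which cannot contain the central
element $b$. Hence $c\in\gen z$, and squaring is at most two-to-one on $I$. By
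induction, $I$ has at most $2^k$ elements of order dividing $2^k$. Since $I$ is
closed under powers, it is the cyclic group generated by any of its elements of
largest order.

Each commutator $[h,x]$ with $x\in B$ lies in $I$. So the normal subgroup
$[h,B]$ of $B$ is cyclic, and its elements of order at most four lie in the
central subgroup $\gen y$. Thus $x\in B$ acts on $[h,B]$ as a $q$th power with
$q\equiv1\pmod 4$, and
\[
[h,x^2]=[h,x]\,[h,x]^x=[h,x]^{1+q}
\]
generates the same subgroup as $[h,x]^2$. Iterating, we see that the number of
conjugates of $h$ under $\gen x$ equals the order of $[h,x]$.

Given $Y\le B$, choose $x\in Y$ with $[h,x]$ of largest order. All conjugates
of $h$ under $Y$ lie in the coset $h\gen{[h,x]}$, so $\gen x$ permutes them
transitively. Therefore $Y=C_Y(h)\gen x$ has two generators. \qed

\section{Proof of Theorem~\ref{thm1}}\label{sec1}

\step{Step 1} If $h\in H\le G$ and $Q$ is a normal $2$--subgroup of $H$, then
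$H/C_H(Q)$ is solvable.

Let $X$ be the last term of the derived series of $H$. Suppose that $X$ fails
to centralize some normal $2$--subgroup $Q$ of $H$, and take $Q$ minimal. Then
$[Q,X]=Q$. Indeed, otherwise $[Q,X,X]=1$, and the three subgroups lemma gives
$[Q,X]=1$ because $X$ is perfect. In particular $Q\le X$. By minimality $X$
centralizes the Frattini subgroup $\Phi$ of $Q$, so $\Phi\le Z(Q)$.

The $\mathbb F_2$--vector space $V=Q/\Phi$ has dimension at most four by
Theorem~\ref{thm0}. The perfect group $X$ acts nontrivially on each nonzero
quotient module of $V$. Since $\GL(2,2)$ is solvable, each such quotient has
dimension at least three.

\smallskip
\emph{Case $\Phi=1$.} We have $Q\cong\Z_2^3$, by Proposition~\ref{eight}
applied to a normal subgroup of $Q\gen h$ of order eight contained in $Q$. The
proper subgroups of $\GL(3,2)$ are solvable, so $H$ induces all of $\GL(3,2)$
on $Q$. The involution $h$ centralizes a four-group $U<Q$, and $N_H(U)$ has
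index seven in $H$. Let $S$ be a Sylow $2$--subgroup of $N_H(U)$ containing
$h$, and put $P=C_S(U)$. The group $P$ induces on $Q$ all the transvections
fixing $U$ pointwise, so $U=[Q,P]\le P'$.

By Proposition~\ref{key}, $U$ contains an odd involution. The involutions of
$Q$ are conjugate in $H$, so they are all odd. One of them is central in $S$,
so $S$ is axial. By Proposition~\ref{axial}(b) and (c), $S$ then centralizes a
four-group in $Q$. This is a contradiction, since a Sylow $2$--subgroup of
$\GL(3,2)$ fixes only one nonzero vector.

\smallskip
\emph{Case $\Phi\ne1$.} We first identify $Q$. Since $\Phi$ is generated by
squares, each nonzero homomorphism $\lambda\colon\Phi\to\mathbb F_2$ defines a
nonzero $X$--invariant quadratic form $q_\lambda(x\Phi)=\lambda(x^2)$ on $V$,
and $q_\lambda$ determines $\lambda$. The associated alternating form is
$\lambda([x,y])$. It is nonzero, as $V$ has no quotient module of dimension
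one. The quotient by its radical has even dimension at least three. Hence
$\dim V=4$ and the form is nondegenerate.

The group $\mathrm O^+(4,2)$, of order $72$, is solvable. So $q_\lambda$ is of
minus type, and $X$ induces the subgroup $\A_5$ of
$\mathrm O^-(4,2)\cong\mathbb S_5$. This group has two orbits on the nonzero
vectors: the five singular vectors, which are pairwise nonorthogonal and have
sum zero, and the ten others. Thus $q_\lambda$ is independent of $\lambda$, so
$\lambda$ is unique and $\Phi$ is cyclic. It is generated by a commutator, and
$[x,y]^2=[x^2,y]=1$. Hence $\Phi=\gen z$ has order two.

The five singular vectors lift to involutions $u_1,\dots,u_5$ with
\[
[u_i,u_j]=z\quad(i\ne j),\qquad u_1u_2u_3u_4u_5\in\gen z .
\]
The group $H$ permutes the four-groups $U_i=\gen{u_i,z}$ as $\A_5$ or
$\mathbb S_5$. We claim that $h$ centralizes one of them. If $h$ normalizes
only one, say $U_5$, we may take $u_2=u_1^h$ and $u_4=u_3^h$. Then $h$ fixes
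$u_1u_2u_3u_4$, and hence $u_5$. Otherwise $h$ normalizes three of them, say
$U_1,U_2,U_3$. If it centralized none of these, it would fix $u_1u_2$ and
$u_2u_3$. These elements have order four and do not commute, contrary to
Proposition~\ref{axial}(a).

So we may assume that $h$ centralizes $U=U_5$. As before, let $S$ be a Sylow
$2$--subgroup of $N_H(U)$ containing $h$, and put $P=C_S(U)$. Then $P$ contains
$u_1u_2$ and $u_2u_3$, so $P$ is not axial and $z\in P'$. Since $S=P\gen{u_1}$
and $u_1$ normalizes every $U_i$, some $g\in P$ induces the permutation
$(13)(24)$. Then
\[
[u_1u_2,g]\in u_1u_2u_3u_4\gen z=u_5\gen z .
\]
Thus $U\le P'$, and both alternatives of Proposition~\ref{key} fail. This
contradiction proves Step 1.

\step{Step 2} The group $\bar G/E$ is solvable.

Let $F$ be the generalized Fitting subgroup of $\bar G$, the product of $E$ and
the Fitting subgroup. It contains its centralizer in $\bar G$
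\cite[Chapter 6, Theorem 6.11]{S}. Moreover $\OO(F)=1$ and $F/E$ is nilpotent.
Let $\hat F$ be the preimage of $F$ in $G$, let $Q$ be the intersection of
$\hat F$ with a Sylow $2$--subgroup of $G$ containing $h$, and put $H=N_G(Q)$.
Then $h\in H$, and $G=\hat FH$ by the Frattini argument. It suffices to show
that $H$ is solvable.

By Step 1, $H/C_H(Q)$ is solvable. The group $C_H(Q)$ acts on $F$ and fixes a
Sylow $2$--subgroup elementwise. Its image in $\Aut(F)$ is solvable by
Glauberman's theorem and \cite{FT}. The kernel lies in the preimage of $Z(F)$
in $G$, which is solvable by \cite{FT}. So $H$ is solvable.

\step{Final step}
If $E=1$, then Step 2 and \cite{FT} show that $G$ is solvable. Suppose that
$E\ne1$. A nonabelian simple group has even order and has no normal
$2$--complement, so its Sylow $2$--subgroups are not cyclic. Each simple factor
of $E/Z(E)$ therefore has sectional $2$--rank at least two. The sum of these
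ranks is at most $r(E/Z(E))$, which is at most four by Theorem~\ref{thm0}. So
there are at most two factors, and if there are two, each has sectional
$2$--rank two. \qed

\section{Proof of Theorem~\ref{thm2}}\label{sec2}

Put $C=C_{\bar G}(\bar h)$. By Sylow's theorem in $\gen h\OO(G)$, the group $C$
is the image of $C_G(h)$, and every involution of $G$ with image $\bar h$ is
conjugate to $h$. In particular (a)--(c) of Proposition~\ref{axial} hold in
$C$. The center $Z=Z(E)$ is a $2$--group, because $\OO(\bar G)=1$. A tilde
denotes images in $E/Z$. Write $\bar h=\prod x_i$, with $x_i$ in the component
$L_i$ of $E$.

\step{Step 1} Each $\tilde L_i$ is one of $\PSL(2,q)$ with $q\ge5$ odd, $\A_7$,
$\PSL(2,8)$, $\PSL(2,16)$, $\PSL(3,4)$ and $\mathrm{Sz}(8)$.

On the preimage of $C_{\tilde E}(\tilde h)$ in $E$, the map
$g\mapsto[\bar h,g]$ is a homomorphism to the $2$--group $Z$, with kernel
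$C\cap E$. Hence $C_{\tilde E}(\tilde h)=\prod C_{\tilde L_i}(\tilde x_i)$ has
a normal $2$--complement. So each $\tilde x_i$ is an involution whose
centralizer in $\tilde L_i$ has a normal $2$--complement.

By the Gorenstein--Harada Theorem \cite{GH}, a nonabelian simple group of
sectional $2$--rank at most four is listed in Step 1 or is among the following:
\begin{itemize}
\item $\PSL(n,q)$ and $\PSU(n,q)$ with $3\le n\le5$, $\mathrm{PSp}(4,q)$,
$G_2(q)$, ${}^3D_4(q)$ and ${}^2G_2(q)$, all with $q$ odd;
\item $\A_8,\dots,\A_{11}$, $M_{11}$, $M_{12}$, $M_{22}$, $M_{23}$, $J_1$,
$J_2$, $J_3$, $\mathit{McL}$ and $\mathit{Ly}$;
\item $\PSU(3,4)$.
\end{itemize}
In the first two families, the centralizer of every involution has a section
$\A_4$ (see \cite[Table 4.5.1]{GLS} and \cite{A}; for the alternating groups
this is immediate). In $\PSU(3,4)$ it contains an element of order five acting
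nontrivially on a $2$--group \cite{A}. None of these centralizers has a normal
$2$--complement.

\step{Step 2} The last four groups of Step 1 do not occur.

Each of them has a single class of involutions, and contains a subgroup
$\Omega\cong\Z_2^3$ or $\Z_2^4$ whose normalizer is transitive on
$\Omega\setminus\{1\}$ \cite{A}. By Theorem~\ref{thm1}, $E$ would then have
only one component. Let $Q$ be the preimage of $\Omega$ in $E$, where we choose
$\Omega$ to contain $\tilde h$.

Every nontrivial coset of $Z$ in $Q$ contains a conjugate of $\bar h$. So
$Q/Z^2$ is elementary abelian, where $Z^2$ is the subgroup of squares. By
Theorem~\ref{thm0}, $Z$ is trivial if $|\Omega|=16$ and cyclic if
$|\Omega|=8$. In the second case the commutator gives an alternating form over
$\mathbb F_2$ on $\Omega$. Its radical is nonzero since the dimension is odd,
and is all of $\Omega$ by transitivity. In both cases, then, $Q$ is an abelian
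subgroup of $C$ of rank at least three. Hence $Q\cong\Z_2^3$ and $Z=1$.

It follows that $G$ has a subgroup $W\cong\Z_2^3$ whose seven involutions are
all conjugate to $h$. For each of them, say $a$, let $W_a$ be the four-group of
$\Fix(a)$--rotations in $W$. An involution $b\ne a$ of $W$ lies in $W_a$
exactly when $\Fix(a)\cap\Fix(b)$ is empty, since only one involution can fix
$\Fix(a)$ pointwise. This condition is symmetric, so it implies
$W_a=\gen{a,b}=W_b$. The groups $W_a$ thus partition seven involutions into
triples, which is absurd.

\step{Step 3} $E$ is isomorphic to $\PSL(2,q)$ or to
$\SL(2,q)\times_{\Z_2}\SL(2,q')$.

Suppose that $\tilde L_i=\A_7$ and $\tilde x_i=(12)(34)$. Let $g\in L_i$ be a
lift of $(1324)(56)$, and let $k\in L_i$ be a lift of $(567)$ of order three.
The element $g$ commutes with $x_i$ because $g^2\in x_iZ$. So does $k$, because
$[x_i,k]$ lies in the central $2$--group $Z$. Then $g$ and $k$ are noncommuting
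elements of $C$ of order greater than two, contrary to
Proposition~\ref{axial}(a).

Thus $\tilde L_i\cong\PSL(2,q_i)$ with $q_i\ge5$ odd. The $2$--part of its
Schur multiplier has order two, so $L_i$ is $\PSL(2,q_i)$ or $\SL(2,q_i)$. In
the first case $x_i^2=1$. In the second, $x_i^2$ is the central involution of
$L_i$, which is its only involution. If there is one component,
$\bar h^2=1$ gives $E\cong\PSL(2,q_1)$. If there are two, it gives
$x_1^2=x_2^2$. Then either $E$ is the stated central product, or both
components are simple. In the latter case each $x_i$ lies in a four-group of
$L_i$, so $C$ contains $\Z_2^4$, which is impossible.

\step{Final step}
The normal subgroup $T=C_{\bar G}(E)$ of $\bar G$ lies in $C$. So it has a
normal $2$--complement, which is trivial because $\OO(\bar G)=1$. Put $D=ET$.

If $E\cong\PSL(2,q)$, choose a four-group $U\le E$ containing $\bar h$. Then
$U\times T\le C$, and $|T|\le2$ by Proposition~\ref{axial}(c). If $E$ has two
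components, then $D/Z\cong\tilde E\times T/Z$ and $r(\tilde E)=4$, so $T=Z$ by
Theorem~\ref{thm0}. Hence $D$ is one of the three groups in the statement.

Finally, $\bar G/D$ embeds in $\Out(E)$, and this embeds in $\Out(\tilde E)$
because $E$ is perfect. The last group contains $\prod\Out(\tilde L_i)$ with
index at most two, and $\Out(\PSL(2,p^n))\cong\Z_2\times\Z_n$ for an odd prime
$p$. \qed

\end{document}
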